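\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}
\tikzset{dot/.style={circle,fill,inner sep=1.6pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigo}{\mathcal{O}}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\gin}{in}
\DeclareMathOperator{\gout}{out}

\title{Minimum Dilation Triangulations of Convex Point Sets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{spanner, dilation, convex polygon, book embedding, NP-hardness, approximation scheme}

\begin{document}
\maketitle

\begin{abstract}
Given the vertices of a convex polygon, we look for the triangulation that minimises the \emph{dilation}, the largest ratio between the length of a shortest path and the Euclidean distance of its endpoints. It has been open whether this can be done in polynomial time. We determine both the complexity and the approximability of the problem.

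We begin with one-page book embeddings of one-dimensional point sets, which model triangulations of very flat convex arcs. Two such embeddings, coupled at every point, can encode a satisfiability problem. By placing flat arcs on the sides of a fixed polygon, we then show that it is strongly NP-hard to decide whether a convex point set has a triangulation of dilation at most $6/5$, and that there is no FPTAS unless $\mathrm{P}=\mathrm{NP}$.

Finally, we give a dynamic program that computes a $(1+\varepsilon)$-approximation for any convex set of $n$ points in $2^{\bigo(\varepsilon^{-3/2}\log^2(1/\varepsilon))}\cdot n^3$ time.
\end{abstract}

\section{Introduction}

Plane spanners are networks without crossings in which no trip requires a long detour; see~\cite{BoseSmid} for a survey. Let $G$ be a straight-line graph on a point set $P\subset\R^2$, and let $d_G(p,p')$ be the length of a shortest path from $p$ to $p'$ in $G$. The \emph{dilation} of $G$ is
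\[
\dil(G)=\max\Bigl\{\frac{d_G(p,p')}{|p-p'|}\Bigm| p,p'\in P,\ p\neq p'\Bigr\}.
\]
Adding edges never increases the dilation, so a best plane graph can be taken to be a triangulation. We write $\opt(P)$ for the minimum dilation of a triangulation of $P$. We call $P$ \emph{convex} if it is the vertex set of a strictly convex polygon.

Eppstein~\cite{Eppstein} asked whether a minimum dilation triangulation can be computed in polynomial time. Cheong, Haverkort and Lee~\cite{Cheong} pointed out that this is not known even for a convex polygon. This case looks as if it should be easy, because every diagonal separates the polygon. For the total edge length, separation gives a cubic dynamic program~\cite{Klincsek}, although that objective is NP-hard for general point sets~\cite{MulzerRote}. Dilation, however, also compares points on different sides of a diagonal. In this paper we settle the convex case: it is strongly NP-hard, and it has an efficient polynomial-time approximation scheme.

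The closest hardness results concern minimum dilation trees and graphs with a bounded number of edges~\cite{Cheong,Giannopoulos}. They restrict the number of edges and do not address triangulations of convex point sets. Another long-standing problem on triangulations of convex polygons, the flip distance, was recently shown to be NP-hard by Dorfer~\cite{Dorfer}, using unrelated methods.

On the algorithmic side, Fekete, Keldenich and Perk~\cite{Fekete} give exact algorithms without a polynomial time bound. They also solve regular polygons with up to $100$ vertices, a special case studied earlier by Mulzer~\cite{Mulzer}. Approximation factors for arbitrary convex point sets have come from worst-case bounds. The Delaunay triangulation has dilation less than $1.998$~\cite{Xia}, every convex point set has a plane $1.88$-spanner~\cite{Amani}, and a recent preprint lowers the Delaunay bound to $1.5949$~\cite{Mo}. We are not aware of an earlier hardness result or approximation scheme for convex point sets.

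Our starting point is an idea from the work of Buchin et al.~\cite{Oriented} on oriented spanners. They treat a slightly convex arc as a line. Plane graphs on the arc then become one-page book embeddings with a \emph{baseline} of edges between consecutive points, and what is learned on the line is transferred to convex point sets. For undirected dilation the line itself is trivial, since the baseline has dilation~$1$. We therefore keep the next term of the expansion: on a flat parabola, an edge of width $\Delta$ is shorter than its arc by an amount proportional to $\Delta^3$. Two further ideas of theirs reappear here. One is to replace points by tiny gadgets. The other is a dynamic program over arcs that checks only a linear number of pairs and stores a little information at the two ends of an arc. They mention undirected minimum dilation triangulations only as background for their oriented problems, and do not treat them for convex point sets.

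In \Cref{sec:1D} we work on the line. We show that a packing problem on two pages is NP-hard (\Cref{sec:packing}) and express it by two one-page graphs (\Cref{sec:gain}). In \Cref{sec:hardness} we draw these graphs on two sides of a convex polygon. The corners of the polygon compare the lengths of their paths with prescribed thresholds, which gives our hardness result.

The instances of this reduction differ only by an inverse polynomial in their dilation. In \Cref{sec:scheme} we show that this is unavoidable, by giving an approximation scheme. It uses nets and rounded distances, which are standard tools in geometric approximation (compare~\cite{Arora}). \Cref{tab:overview} lists our results.

\begin{table}[ht]
\centering
\caption{Results for convex point sets}
\label{tab:overview}
\begin{tabular}{c|c|c}
\textbf{Dilation} & \textbf{Time complexity} & \textbf{Reference}\\ \hline
decide $\opt\le 6/5$ & strongly NP-hard & \Cref{thm:hard}\\
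$(1+\varepsilon)\cdot\opt$ & no FPTAS unless $\mathrm P=\mathrm{NP}$ & \Cref{cor:fptas}\\
$(1+\varepsilon)\cdot\opt$ & $2^{\bigo(\varepsilon^{-3/2}\log^2(1/\varepsilon))}\cdot n^3$ & \Cref{thm:scheme}
\end{tabular}
\end{table}

\section{One-Dimensional Point Sets}\label{sec:1D}

A \emph{one-page graph} on a finite set $X\subset\R$ contains the baseline and has no two edges $xy$ and $x'y'$ with $x<x'<y<y'$. Maximal one-page graphs correspond to triangulations of a convex polygon. We will use two of them on the same set, and we first isolate the combinatorial problem that they encode.

\subsection{Two-Page Packing}\label{sec:packing}

\begin{definition}[two-page packing]\label{def:packing}
An instance consists of a row of \emph{cells} with non-negative integer capacities, and a set of \emph{jobs}. A job has a \emph{page} in $\{1,2\}$ and two adjacent, disjoint, non-empty intervals of cells, called \emph{left} and \emph{right}. Each interval has a positive integer weight. Their union is the \emph{span} of the job. For two jobs on the same page, either the spans are disjoint, or one span lies in the left interval of the other job.

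A \emph{packing} places every job in one of its two intervals, such that for every cell the total weight of the chosen intervals containing it, its \emph{load}, is at most its capacity.
\end{definition}

\begin{lemma}\label{lem:packing}
It is NP-hard to decide whether a packing exists, even if all numbers are given in unary.
\end{lemma}
\begin{proof}
We reduce from monotone rectilinear planar 3-SAT, which is NP-complete~\cite{deBerg}. Every clause has at most three literals, all positive or all negative. The formula comes with a crossing-free drawing in which the variables are segments on a horizontal line, positive clauses lie above the line, negative clauses lie below it, and vertical \emph{legs} join each clause to its variables. We may assume that no clause repeats a variable. After removing pure literals, every variable has legs on both sides.

A \emph{wire} $e=(o,o')$ is a pair of consecutive legs of one clause, with $o$ left of $o'$. It \emph{starts} at $o$ and \emph{ends} at $o'$. Its page $s$ is $1$ for a positive clause and $2$ for a negative clause. Wires on the same page do not interleave. Let $W$ be the number of wires plus one.

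We go through the variables from left to right. For a variable $x$ we create four cells $o_1,\dots,o_4$ for each positive leg $o$, then a cell $x_0$, then four cells for each negative leg, and then cells $x_1,x_2$. Legs on one side keep their order. Every wire and every variable gets the four jobs in \Cref{tab:jobs}.

\begin{table}[ht]
\centering
\caption{The jobs of a wire $e=(o,o')$ on page $s$ and of a variable $x$}
\label{tab:jobs}
\begin{tabular}{c|c|c|c|c|c}
\textbf{Job}&\textbf{Page}&\textbf{Left interval}&\textbf{Weight}&\textbf{Right interval}&\textbf{Weight}\\ \hline
$A_e$&$s$&$[o_4,o'_1]$&$1$&$[o'_2,o'_3]$&$3W$\\
$B_e$&$s$&$[o_4+1,o'_1-1]$&$1$&$o'_1$&$3W$\\
$C_e$&$3-s$&$o'_1$&$3W$&$o'_2$&$3W$\\
$D_e$&$3-s$&$o'_3$&$3W$&$o'_4$&$3W$\\ \hline
$A_x$&$1$&$[x_0,x_1]$&$W$&$x_2$&$3W$\\
$B_x$&$1$&$[x_0+1,x_1-1]$&$2W$&$x_1$&$3W$\\
$C_x$&$2$&$x_1$&$3W$&$x_2$&$3W$\\
$D_x$&$2$&cells of the positive legs of $x$&$W$&$x_0$&$3W$
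\end{tabular}
\end{table}

We check the condition on spans. The span of each job $B$ lies in the left interval of the corresponding job $A$. For two wires on the same page, either the spans of their jobs $A$ are disjoint, or one of these spans lies in the left interval of the job $B$ of the other wire. Now consider a job on page $s$ other than the jobs $A_e,B_e$. Its span contains no cell of a leg of page $s$. So for every wire $e$ on page $s$, it lies in the left interval of $B_e$ or misses the span of $A_e$. Finally, $C_e$ and $D_e$ lie in the left interval of $D_x$ if $e$ ends at a positive leg of $x$, and in that of $B_x$ if $e$ ends at a negative leg of $x$. All other pairs on a common page have disjoint spans.

For a leg $o$, let $g(o)$ be the number of wires $e$ for which the left interval of $B_e$ contains $o_4$. Let $w(o)=W$ if $o$ is positive and $w(o)=2W$ otherwise. The capacity of $o_4$ is
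\begin{equation}\label{eq:cap}
g(o)+w(o)+3W\cdot[\text{a wire ends at }o]+[\text{a wire starts at }o]-1,
\end{equation}
where a bracket is $1$ if its statement holds and $0$ otherwise. The cells $x_0$ have capacity $4W-1$, and all other cells have capacity $6W-1$.

First, suppose that there is a packing. The capacities $4W-1$ and $6W-1$ give the following implications, of which the first holds for both wires and variables:
\[
A\text{ right}\Rightarrow C\text{ left}\Rightarrow B\text{ left},\qquad
A_e\text{ right}\Rightarrow D_e\text{ right},\qquad
D_x\text{ right}\Rightarrow A_x\text{ right}.
\]
Thus $A_e$ or $B_e$ is placed left for every wire $e$, and the wires counted by $g(o)$ put load at least $g(o)$ on $o_4$. Let $x$ be true if and only if $D_x$ is placed right. If the literal of a leg $o$ is false, then $D_x$ (for positive $o$) or $B_x$ (for negative $o$) puts load $w(o)$ on $o_4$.

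Assume that all literals of some clause are false, and go through its legs from left to right. If a wire $e$ starts at the first leg, then~\eqref{eq:cap} forces $A_e$, and hence $D_e$, to the right. This puts load $3W$ on the fourth cell of the next leg, where the argument repeats. At the last leg no wire starts, and the capacity is exceeded. Hence the assignment satisfies the formula.

Now suppose that the formula is satisfied. We say that a wire or variable is \emph{raised} if its jobs $A,D$ are placed right and its jobs $B,C$ are placed left, and \emph{lowered} if all four are placed the other way. Raise the true variables and lower the others. In each clause pick a true leg, raise the wires to its left and lower those to its right.

Intervals of weight $1$ now contribute at most $W-1$ to any cell. Every cell lies in at most one chosen interval of weight $3W$, and in at most one of weight $W$ or $2W$. A cell $x_0$ lies in only one chosen interval of weight more than $1$. So the capacities $6W-1$ and $4W-1$ are respected.

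A cell $o_4$ receives exactly $g(o)$ from the wires counted by $g(o)$. From its variable it receives $w(o)$ if the literal is false and $w(o)-W$ otherwise. It also receives $3W$ if a raised wire ends at $o$, and $1$ if a lowered wire starts at $o$. At the picked leg, the literal is true. To its left, a raised wire starts at $o$. To its right, a lowered wire ends at $o$. In each case~\eqref{eq:cap} is respected.
\end{proof}

\subsection{One-Page Graphs of Large Gain}\label{sec:gain}

The smallest and the largest point of $X$ are its \emph{ends}, and the other points are \emph{inner}. A path is \emph{monotone} if its vertices increase. Its \emph{gain} is the sum of $(y-x)^3$ over its edges $xy$. For a one-page graph $G$, let $\gin_G(x)$ be the largest gain of a monotone path from the left end to $x$. Let $\gout_G(x)$ be the largest gain of a monotone path from $x$ to the right end.

\begin{observation}\label{obs:gain}
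Let $x<u<y$ be points of $X$.
\begin{enumerate}[i)]
\item A monotone path from $x$ to $y$ has gain at most $(y-x)^3$. If it visits $u$, its gain is at most $(y-x)^3-3(u-x)(y-u)(y-x)$.
\item If $xy$ is an edge, then every monotone path from the left end to $u$ visits $x$, and every monotone path from $u$ to the right end visits $y$.
\end{enumerate}
\end{observation}

The first part follows from $(a+b)^3=a^3+b^3+3ab(a+b)$, and the second from the absence of crossings.

Let $m$ be a large integer, and put $L=m^2$, $\mu_1=m^7$ and $\mu_2=1$. Suppose that every inner point $x$ has \emph{thresholds} $\alpha_1(x),\alpha_2(x),\beta(x)$. A pair $G_1,G_2$ of one-page graphs on $X$ \emph{has margin} $\eta$ if, for all inner $x$,
\begin{align}
\mu_i\gin_{G_i}(x)&\ge\alpha_i(x)+\eta\qquad\text{for }i=1,2,\label{eq:in}\\
\mu_1\gout_{G_1}(x)+\mu_2\gout_{G_2}(x)&\ge\beta(x)+\eta.\label{eq:out}
\end{align}

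\begin{lemma}\label{lem:gain}
From a unary instance of two-page packing we can compute in polynomial time an integer $m$ (in unary, and larger than any prescribed constant), a set $X$ of rationals, and rational thresholds of absolute value $\bigo(m^{13})$ with the following properties. The ends of $X$ are $\pm L$. There are between $m$ and $2m$ inner points, all in $[1,m]$ and pairwise at least $m^{-14}$ apart. Moreover,
\begin{enumerate}[i)]
\item if a packing exists, then some pair of one-page graphs has margin $m^{-7}$, and
\item if some pair of one-page graphs has margin $-m^{-7}$, then a packing exists.
\end{enumerate}
\end{lemma}
\begin{proof}
We fix most edges of both graphs and leave two choices for each job. The choices will affect the gains much less than any other change to the graphs.

\subparagraph{Sites.}
For each job $J$, insert four \emph{markers} into the row of cells: $J_0$ before its left interval, $J_1$ between its intervals, and $J_2,J_3$ after its right interval. Markers of one page that fall into the same gap are ordered like brackets. That is, all markers of a job nested in $J$ lie between $J_0$ and $J_1$, and the markers of jobs with disjoint spans do not interleave. Place the resulting sequence at $2,4,6,\dots$. Choose $m$ larger than the last position, the sum of all weights, and every capacity. The \emph{sites} are the integers $1,\dots,m$.

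For each page $i$, fix a maximal one-page graph $S_i$ on the sites and the ends that contains
\begin{itemize}
\item the edges $J_0J_1$, $J_1J_2$, $J_2J_3$, $J_1J_3$ and $J_0J_3$ for every job $J$ on page $i$, and
\item the edge from $v-1$ to $v+1$ for $v\in\{J_1,J_2\}$ and every job $J$ on the other page.
\end{itemize}
These edges do not cross, by \Cref{def:packing} and since markers are even. Every site $q$ is the middle vertex of exactly one triangle $l<q<r$ of $S_i$. We write $l_i(q)$ and $r_i(q)$ for the other two vertices, or just $l$ and $r$. For a job $J$ on page $i$, the pair $(l,r)$ is $(J_0,J_3)$ at $J_1$ and $(J_1,J_3)$ at $J_2$. We process the triangles \emph{top-down}, starting from the edge between the ends.

\subparagraph{Switches.}
The sites $J_1,J_2$ of a job $J$ on page $i$ are \emph{switches}. They are \emph{native} to page $i$ and \emph{foreign} to the other page. Their weights $w_v$ are the weights of the left and of the right interval of $J$, respectively. With $\omega=m^{-4}$, put
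\[
\delta_v=\frac{w_v\,\omega}{3\mu_i\,(r_i(v)-v)^2}\in[m^{-14},m^{-3}]
\qquad\text{and}\qquad v^+=v+\delta_v .
\]
For all other sites and for the ends, let $q^+=q$. The set $X$ consists of the ends, the sites and the points $v^+$.

A \emph{canonical graph} for page $i$ has the edge between the ends, and the edges $l^+q$ and $q^+r$ for every site $q$. For every switch $v$, native or foreign, it also has the edge $vv^+$ and one diagonal of the quadrilateral $l^+,v,v^+,r$. The switch is \emph{on} if this diagonal is $l^+v^+$, and \emph{off} if it is $vr$ (see \Cref{fig:switch}). Canonical graphs are maximal one-page graphs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[dot,label=below:{$l^+$}] (l) at (0,0) {};
\node[dot,label=below:{$v\vphantom{v^+}$}] (v) at (3.4,0) {};
\node[dot,label=below:{$v^+$}] (w) at (4.1,0) {};
\node[dot,label=below:{$r\vphantom{v^+}$}] (r) at (7.5,0) {};
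\draw (l) to[bend left=15] (v);
\draw (v) -- (w);
\draw (w) to[bend left=15] (r);
\draw (l) to[bend left=55] (r);
\draw[dashed,thick] (l) to[bend left=35] node[above]{on} (w);
\draw[dotted,thick] (v) to[bend left=35] node[above]{off} (r);
\end{tikzpicture}
\caption{If the switch is on, paths from $v$ to $r$ lose gain. If it is off, paths from $l^+$ to $v^+$ do.}
\label{fig:switch}
\end{figure}

Define reference values top-down by $\gin^*_i(-L)=\gout^*_i(L)=0$ and, for $x\in\{q,q^+\}$,
\[
\gin_i^*(x)=\gin_i^*(l^+)+\mu_i(x-l^+)^3,\qquad \gout_i^*(x)=\gout_i^*(r)+\mu_i(r-x)^3 .
\]
For a switch $v$ let $\lambda_{i,v}=3\mu_i\delta_v(v-l^+)(v^+-l^+)$ and $\rho_{i,v}=3\mu_i\delta_v(r-v)(r-v^+)$.

Consider a canonical graph $G$ for page $i$. By \Cref{obs:gain}, the best path from $x\in\{q,q^+\}$ to the right end first goes to $r$. It takes the direct edge, unless $x=q$ is a switch that is on. In that case it passes through $q^+$ and loses $\rho_{i,q}/\mu_i$. The sites visited by this path are exactly the sites $v$ with $l_i(v)^+<x\le v$. Paths from the left end behave symmetrically. Therefore
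\begin{align}
\mu_i\gout_G(x)&=\gout_i^*(x)-\sum_{v\text{ on},\ l_i(v)^+<x\le v}\rho_{i,v},\label{eq:canout}\\
\mu_i\gin_G(x)&=\gin_i^*(x)-\sum_{v\text{ off},\ v^+\le x<r_i(v)}\lambda_{i,v}.\label{eq:canin}
\end{align}
For a native switch, the choice of $\delta_v$ gives
\begin{equation}\label{eq:sizes}
(1-m^{-3})\,w_v\omega\le\rho_{i,v}\le w_v\omega
\qquad\text{and}\qquad m^{-6}\le\lambda_{i,v}\le w_vm^{-2}.
\end{equation}
A foreign switch $v$ appears in~\eqref{eq:canout} only for $x=v$ and in~\eqref{eq:canin} only for $x=v^+$, and it has $\lambda_{i,v}\le4\mu_im^{-3}$. In particular, $\sum_v\lambda_{i,v}\le\mu_i/2$.

\subparagraph{Thresholds.}
We set
\begin{align*}
\alpha_i(x)&=\gin_i^*(x)-\begin{cases}\lambda_{i,J_1}+\lambda_{i,J_2}-m^{-6}/2&\text{if $x=J_2^+$ for a job $J$ on page $i$,}\\ \mu_i&\text{otherwise,}\end{cases}\\
\beta(x)&=\gout_1^*(x)+\gout_2^*(x)-\begin{cases}(\kappa+1/2)\,\omega&\text{if $x$ is a cell of capacity $\kappa$,}\\ 1&\text{otherwise.}\end{cases}
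\end{align*}
In all cases $\alpha_i(x)\ge\gin_i^*(x)-\mu_i$ and $\beta(x)\ge\gout_1^*(x)+\gout_2^*(x)-1$.

For canonical graphs, the special thresholds have the following meaning.
\begin{enumerate}[a)]
\item\label{it:job} At $x=J_2^+$, only $J_1$ and $J_2$ can appear in~\eqref{eq:canin} on the page of $J$. If one of them is on, then~\eqref{eq:in} holds at $x$ with $\eta=m^{-7}$. If both are off, it fails even with $\eta=-m^{-7}$.
\item\label{it:cell} At a cell $x$, the switches in~\eqref{eq:canout} are the native switches that are on and whose interval contains $x$. Let $w\le m$ be their total weight over both pages. By~\eqref{eq:sizes}, the total loss lies between $(w-m^{-2})\,\omega$ and $w\omega$. So~\eqref{eq:out} holds at $x$ with $\eta=m^{-7}$ if $w\le\kappa$, and it fails even with $\eta=-m^{-7}$ if $w>\kappa$.
\end{enumerate}

\subparagraph{Correctness.}
For i), take the canonical graphs in which the native switches of the chosen intervals are on and all other switches are off. The special thresholds are met by \ref{it:job} and \ref{it:cell}. The others are met with margin $1/2$, because the losses are at most $\mu_i/2$ in~\eqref{eq:in} and at most $m\omega$ in~\eqref{eq:out}.

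For ii), let $G_1,G_2$ have margin $-m^{-7}$. We prove the following claim, first for $i=1$ and then for $i=2$, by top-down induction on the site $q$. The graph $G_i$ contains $l^+q$ and $q^+r$, and for $x\in\{q,q^+\}$ we have
\[
\mu_i\gin_{G_i}(x)\le\gin_i^*(x)\qquad\text{and}\qquad\mu_i\gout_{G_i}(x)\le\gout_i^*(x).
\]
By induction, $l^+$ and $r$ are adjacent in $G_i$ or are the two ends. So the paths in question visit $l^+$ and $r$, respectively, and the two inequalities follow from \Cref{obs:gain} and the induction hypothesis.

Suppose that $l^+q$ is missing. Then a monotone path from $l^+$ to $q$ visits a point at distance at least $1-m^{-3}$ from both. Hence $\mu_i\gin_{G_i}(q)\le\gin_i^*(q)-5\mu_i$, which contradicts~\eqref{eq:in}.

Suppose that $q^+r$ is missing. In the same way, $\mu_i\gout_{G_i}(q^+)\le\gout_i^*(q^+)-5\mu_i$. For $i=1$ this contradicts~\eqref{eq:out}, since $\mu_1=m^7$, while $\gout_{G_2}\le(2L)^3=8m^6$ and $\gout_2^*\ge0$. For $i=2$ it contradicts~\eqref{eq:out}, since we already know that $\mu_1\gout_{G_1}\le\gout_1^*$ at every inner point. This proves the claim.

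The edges in the claim leave room only for the edges of a canonical graph. Adding edges does not decrease any gain, so we may assume that $G_1$ and $G_2$ are canonical. By \ref{it:job}, every job has a switch that is on in the graph of its page, and we place the job in the corresponding interval. By \ref{it:cell}, this is a packing.
\end{proof}

\section{Convex Point Sets}\label{sec:2D}

We now return to the plane. Every triangulation of a convex point set contains all edges of the convex hull, and these take over the role of the baseline.

\subsection{Hardness}\label{sec:hardness}

\begin{theorem}[hardness]\label{thm:hard}
There is a constant $c$ such that, for convex sets $P$ of $n$ points with integer coordinates of absolute value at most $n^c$, it is NP-hard to distinguish $\opt(P)\le 6/5-n^{-c}$ from $\opt(P)\ge 6/5+n^{-c}$.
\end{theorem}

Consider two points on the two sides of a corner. The detour through the corner is largest when both are equally far from it. We make this largest detour about $t=6/5$. Then only mirrored pairs of points matter, and we can tune each such pair to test one inequality of \Cref{lem:gain}.

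Take $m$, $X$ and the thresholds from that lemma. Let $\zeta=m^{-K}$ for a sufficiently large integer constant $K$. We write $\bigo^*(\zeta^j)$ for a quantity of absolute value at most $m^{\bigo(1)}\zeta^j$, where the exponent of $m$ does not depend on $K$. Thus a higher power of $\zeta$ always outweighs the fixed powers of $m$ that occur below.

\subparagraph{Frame.}
Let $\varphi$ be the acute angle with $\cos\varphi=5/6-\zeta^3$. The \emph{frame} consists of $z=(0,-1/5)$ and the points
\[
v_j=r_j\,(\sin j\varphi,\cos j\varphi)\quad\text{for }-3\le j\le3,\qquad
r_j=\begin{cases}1&j\text{ odd,}\\ 1/\cos\varphi&j\text{ even.}\end{cases}
\]
Consecutive points $v_j$ are at distance $\tan\varphi$. The points $z,v_{-3},v_{-2},v_0,v_2,v_3$ form a strictly convex hexagon, and $v_{\pm1}$ are the midpoints of the two sides at $v_0$ (see \Cref{fig:frame}). The \emph{corners} $c_0=v_0$, $c_1=v_{-2}$ and $c_2=v_2$ have interior angle $\pi-2\varphi$. \Cref{tab:frame} lists all distances in the frame, up to symmetry.

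\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\node[dot,label=below:{$z$}] (z) at (0,-.2) {};
\node[dot,label=above:{$c_0=v_0$}] (c0) at (0,1.2) {};
\node[dot,label=left:{$c_1=v_{-2}$}] (c1) at (-1.106,.467) {};
\node[dot,label=right:{$c_2=v_2$}] (c2) at (1.106,.467) {};
\node[dot,label=above left:{$v_{-1}$}] (p1) at (-.553,.833) {};
\node[dot,label=above right:{$v_1$}] (p2) at (.553,.833) {};
\node[dot,label=left:{$v_{-3}$}] (q1) at (-.983,-.185) {};
\node[dot,label=right:{$v_3$}] (q2) at (.983,-.185) {};
\draw (z)--(q1)--(c1)--(p1)--(c0)--(p2)--(c2)--(q2)--(z);
\draw[thick] (z)--(c0) (z)--(c1) (z)--(c2);
\draw[gray] (z)--(p1) (z)--(p2);
\draw[dashed] (q1)--(p1)--(p2)--(q2);
\end{tikzpicture}
\caption{The frame. Each $v_j$ with odd $j$ is replaced by a small, almost straight copy of the inner points of $X$. The dashed pairs test the thresholds.}
\label{fig:frame}
\end{figure}

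\begin{table}[ht]
\centering
\caption{Distances in the frame, with error less than $0.001$}
\label{tab:frame}
\begin{tabular}{c|c||c|c||c|c}
$z,v_0$&$1.400$&$v_j,v_{j+1}$&$0.663$&$v_{-3},v_1$&$1.843$\\
$z,v_1$&$1.172$&$v_j,v_{j+2}$ ($j$ odd)&$1.106$&$v_{-2},v_2$&$2.211$\\
$z,v_2$&$1.291$&$v_j,v_{j+2}$ ($j$ even)&$1.327$&$v_{-3},v_2$&$2.188$\\
$z,v_3$&$0.983$&$v_j,v_{j+3}$&$1.698$&$v_{-3},v_3$&$1.965$
\end{tabular}
\end{table}

\subparagraph{Arcs.}
Scale the frame so that consecutive points $v_j$ are at distance $L$. For $i=1,2$, two rays leave $c_i$ along the sides of the hexagon. For $x\in[-L,L]$, take the point at distance $L+x$ from $c_i$ on each ray, and move it outwards, perpendicular to the ray, by $\sigma_i(L^2-x^2)$, where $\sigma_i=\sqrt{6\mu_i}\,\zeta^4$. Call the result $p_i(x)$ for the ray towards $c_0$, and $q_i(x)$ for the other ray. Then $p_i(-L)=q_i(-L)=c_i$ and $p_i(L)=c_0$.

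For $x<y$, the distance from $p_i(x)$ to $p_i(y)$ is $(y-x)\sqrt{1+\sigma_i^2(x+y)^2}$. We expand the root and use $3(y-x)(x+y)^2=4(y^3-x^3)-(y-x)^3$. With $f_i(x)=x+\frac23\sigma_i^2x^3$, this gives
\begin{equation}\label{eq:chord}
|p_i(x)-p_i(y)|=f_i(y)-f_i(x)-\zeta^8\mu_i(y-x)^3+\bigo^*(\zeta^{16}).
\end{equation}
In particular, this distance is $y-x+\bigo^*(\zeta^8)$. The same holds on the arcs $q_i$.

Let $u,u'$ lie on the two arcs that meet at a corner, with parameters in $[0,m+1]$. Let $a$ and $b$ be their distances from the corner before they were moved outwards, so $a,b\in[L/2,2L]$. By the law of cosines,
\[
t\,|u-u'|=(a+b)\sqrt{t^2\cos^2\varphi+t^2\sin^2\varphi\,\frac{(a-b)^2}{(a+b)^2}}+\bigo^*(\zeta^4).
\]
We have $t\cos\varphi=1-t\zeta^3$, and $\sqrt{A^2+B}\ge A+B/3$ for $A,B\in[0,1]$. It follows that
\begin{equation}\label{eq:mirror}
t\,|u-u'|-(a+b)\ \begin{cases}\le-\zeta^3&\text{if }a=b,\\ \ge(a-b)^2/m^3&\text{if }|a-b|\ge\zeta.\end{cases}
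\end{equation}

\subparagraph{Points.}
For every inner point $x$ of $X$ we create four points $P_i(x)=p_i(x_i)$ and $Q_i(x)=q_i(x_i')$, for $i=1,2$. We put $x_1=x$. Then we choose $x_2\in[x,x+\zeta]$, and after that $x_i'\in[x_i,x_i+\zeta]$, such that the following equations hold up to an additive error of $\zeta^9$:
\begin{align}
t\,|P_1(x)-P_2(x)|&=\textstyle\sum_{i=1}^2\bigl(f_i(L)-f_i(x_i)\bigr)-\zeta^8\beta(x),\label{eq:tuneout}\\
t\,|Q_i(x)-P_i(x)|&=|Q_i(x)-c_i|+f_i(x_i)-f_i(-L)-\zeta^8\alpha_i(x).\label{eq:tunein}
\end{align}
This is possible. In each equation the right-hand side is $a+b+\bigo^*(\zeta^8)$. By~\eqref{eq:mirror}, the difference of the two sides changes sign on the interval from which we choose. This difference is $\bigo(1)$-Lipschitz, so a search in steps of $\zeta^{10}$, with evaluations of precision $\zeta^{10}$, finds a suitable value in polynomial time.

Let $P$ consist of $z$, the three corners and all points $P_i(x),Q_i(x)$. The latter form four \emph{clusters}, within distance $\bigo(m)=o(L)$ of the points $v_j$ with odd $j$. So the distances between different clusters, corners and $z$ are those of the frame, up to a factor $1+o(1)$.

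The set $P$ is convex. Indeed, three cyclically consecutive points either lie on one parabola or turn around a vertex of the hexagon. In both cases they turn in the right direction and span a triangle of area at least $\zeta^4/m^{\bigo(1)}$.

We identify $X$ with $c_i$, the points $P_i(x)$ and $c_0$. Sum~\eqref{eq:chord} along a monotone path of gain $\Gamma$ in $X$. As $|x_i-x|\le\zeta$ for all inner $x$, the path has length
\begin{align}
f_i(L)-f_i(x_i)-\zeta^8\mu_i\Gamma+\bigo^*(\zeta^9)&\quad\text{if it leads from $P_i(x)$ to $c_0$, and}\label{eq:lenout}\\
f_i(x_i)-f_i(-L)-\zeta^8\mu_i\Gamma+\bigo^*(\zeta^9)&\quad\text{if it leads from $c_i$ to $P_i(x)$.}\label{eq:lenin}
\end{align}
We call $(P_1(x),P_2(x))$ and $(Q_i(x),P_i(x))$ \emph{mirrored pairs}. Their distances are at most $4m^2$. Put $\gamma=\zeta^8m^{-10}$.

\begin{lemma}\label{lem:yes}
If some pair $G_1,G_2$ has margin $m^{-7}$, then $\opt(P)\le t-\gamma$.
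\end{lemma}
\begin{proof}
We may assume that $G_1$ and $G_2$ are maximal. Draw $G_i$ on its copy of $X$. Join $c_i$ to all points $Q_i(x)$, join $z$ to the three corners, and add the remaining hull edges. Finally, replace the edge $c_ic_0$ by the edge from $z$ to the third vertex of the triangle of $G_i$ at $c_ic_0$. The removed edge lies on no monotone path that starts or ends at an inner point. We obtain a triangulation in which $z$ has a neighbour in every cluster. There are four kinds of pairs.

i) For a mirrored pair, take best monotone paths to or from its corner, and the edge $Q_i(x)c_i$ if the corner is $c_i$. Compare \eqref{eq:lenout} and \eqref{eq:lenin} with \eqref{eq:tuneout} and \eqref{eq:tunein}. The path is shorter than $t$ times the distance by at least $\zeta^8m^{-7}-\bigo^*(\zeta^9)$. So the ratio is at most $t-\gamma$.

ii) For any other pair from two clusters next to a common corner, $|a-b|\ge m^{-14}-2\zeta$. The hull path through the corner has length $a+b+\bigo^*(\zeta^8)$. By~\eqref{eq:mirror}, the ratio is at most $t-m^{-35}\le t-\gamma$.

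iii) Pairs on a common arc, including its corners, and pairs containing $z$ have ratio $1+o(1)$.

iv) All remaining pairs lie at or near points $v_j,v_{j'}$ with $|j-j'|\ge3$. If $|j-j'|=3$, we follow the hull, and otherwise we go through $z$. By \Cref{tab:frame}, the ratios are, up to $o(1)$ and rounding,
\[
\frac{3\cdot0.663}{1.698},\quad\frac{0.983+1.172}{1.843},\quad\frac{2\cdot1.291}{2.211},\quad\frac{0.983+1.291}{2.188},\quad\frac{2\cdot0.983}{1.965}.
\]
All of them are less than $1.18$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\opt(P)\le t+\gamma$, then some pair $G_1,G_2$ has margin $-m^{-7}$.
\end{lemma}
\begin{proof}
Let $T$ be a triangulation with $\dil(T)\le t+\gamma$. In this paragraph we measure in the units of \Cref{tab:frame}. A path from $c_0$ to $z$ with an intermediate vertex has length at least $\min\{0.66+1.17,\,1.32+0.98\}=1.83$, whereas $t\cdot1.4=1.68$. A path from $c_1$ or $c_2$ to $z$ with an intermediate vertex has length at least $0.66+0.98=1.64$, whereas $t\cdot1.291<1.55$. So $T$ contains the edges from $z$ to all three corners. Further, a path through $z$ between the points of a mirrored pair has length at least $1.96$, whereas $t\cdot1.106<1.33$. So shortest paths of mirrored pairs avoid $z$.

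Let $G_i$ be the one-page graph that $T$ induces on the $i$-th copy of $X$. The corners are cut vertices of $T-z$. Hence a shortest path from $P_1(x)$ to $P_2(x)$ consists of two paths, one in $G_1$ and one in $G_2$, that meet at $c_0$. A shortest path from $Q_i(x)$ to $P_i(x)$ consists of a path to $c_i$, of length at least $|Q_i(x)-c_i|$, followed by a path in $G_i$.

In either case, the whole path has length at most $t$ times the distance of the pair plus $4m^2\gamma=4\zeta^8m^{-8}$. By \eqref{eq:tuneout} and \eqref{eq:tunein}, this bound is $a+b+\bigo^*(\zeta^8)$. If a part in $G_i$ had a backward step, then projecting onto the sides of the hexagon would give a length of at least $a+b+m^{-14}$. So these parts are monotone, and \eqref{eq:lenout} and \eqref{eq:lenin} apply. Comparing them with \eqref{eq:tuneout} and \eqref{eq:tunein} and dividing by $\zeta^8$ yields \eqref{eq:in} and \eqref{eq:out} with $\eta=-4m^{-8}-\bigo^*(\zeta)\ge-m^{-7}$.
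\end{proof}

\begin{proof}[Proof of \Cref{thm:hard}]
By \Cref{lem:gain,lem:yes,lem:no}, we have $\opt(P)\le t-\gamma$ if a packing exists, and $\opt(P)>t+\gamma$ otherwise. By \Cref{lem:packing}, it is NP-hard to tell these cases apart.

It remains to make the coordinates integral. Replace each coordinate by a multiple of $\zeta^{10}$ within distance $\zeta^{10}$; this takes polynomial time. The triangles of consecutive points have area at least $\zeta^4/m^{\bigo(1)}$, so the set stays convex with the same cyclic order. It therefore has the same triangulations. All distances are at least $m^{-14}/2$, so every distance and every dilation changes by a factor $1+\bigo^*(\zeta^{10})$. A gap of $\gamma/2$ remains on both sides of $t$. Finally, we scale by $\zeta^{-10}$. The set has $n=\Theta(m)$ points, and its coordinates and $1/\gamma$ are polynomial in $m$.
\end{proof}

Given a $(1+n^{-c})$-approximation, we can separate the two cases of \Cref{thm:hard} by evaluating its dilation to polynomial precision. This has the following consequence.

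\begin{corollary}\label{cor:fptas}
Minimum dilation triangulation of convex point sets has no FPTAS unless $\mathrm P=\mathrm{NP}$. Under the Exponential Time Hypothesis, it has no approximation scheme with running time $2^{(1/\varepsilon)^{o(1)}}\cdot n^{\bigo(1)}$.
\end{corollary}

\subsection{Approximation Scheme}\label{sec:scheme}

We now show that an exponent polynomial in $1/\varepsilon$ suffices. Let $p_1,\dots,p_n$ be the points of a convex set $P$ in cyclic order, and let $0<\varepsilon\le1/100$. We count arithmetic operations on real numbers, including square roots and rounding.

\subparagraph{Idea.}
We cut the hull into a few flat pieces, on which the baseline alone is almost optimal. For every vertex, only a number of distances depending on $\varepsilon$ then remains to be checked. We certify these distances by rounded labels. The labels can be verified along edges, so a dynamic program over diagonals finds the best certificate.

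\subparagraph{Pieces and Targets.}
Group the points $p_i$ by the direction of the hull edge $p_ip_{i+1}$, measured from that of $p_1p_2$, into ranges of angle $\sqrt\varepsilon$. This splits $P$ into $k=\bigo(\varepsilon^{-1/2})$ \emph{pieces} of consecutive points. Let $s(u)$ be the length of the hull path from the first point of the piece of $u$ to $u$. Since $1/\cos\sqrt\varepsilon\le1+\varepsilon$, every triangulation $T$ satisfies
\begin{equation}\label{eq:flat}
d_T(u,v)\le|s(u)-s(v)|\le(1+\varepsilon)\,|u-v|\qquad\text{for $u,v$ in the same piece.}
\end{equation}

For every $R=2^j$ with $j\in\mathbb Z$ and every piece, fix an inclusion-maximal subset of the piece whose $s$-values are pairwise at least $\varepsilon R$ apart. Each of its points $w$ defines a \emph{target} $\tau=(w,R)$. A point $u$ is \emph{far} from $\tau$ if $|u-w|>7R$. Otherwise, it is \emph{terminal} for $\tau$ if the piece of $w$ has a point within distance $\varepsilon R$ of $u$, and \emph{active} for $\tau$ if not.

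\begin{observation}\label{obs:few}
Every point is active for $\bigo(\varepsilon^{-3/2}\log(1/\varepsilon))$ targets.
\end{observation}
\begin{proof}
Fix a point $u$ and a piece, and let $r$ be the distance from $u$ to the nearest point of the piece. If $u$ is active for a target $(w,R)$ in this piece, then $\varepsilon R<r\le7R$. This leaves $\bigo(\log(1/\varepsilon))$ values of $R$. For each of them, the $s$-values of the possible points $w$ lie in an interval of length $14(1+\varepsilon)R$ by~\eqref{eq:flat}, so there are $\bigo(1/\varepsilon)$ such points. There are $k$ pieces.
\end{proof}

\begin{definition}[certificate]\label{def:cert}
Let $u$ be active for $\tau=(w,R)$. A number $y\in[0,7R]$ is \emph{admissible} for $u$ and $\tau$ if $y+s(u)$ or $y-s(u)$ is a multiple of $\varepsilon R/k$.

A \emph{certificate} for a triangulation $T$ assigns labels $\ell(u,\tau)$ as follows. Far points have label $\infty$, and terminal points have label $|u-w|$. The label of an active point is admissible or $\infty$. If it is finite, then $u$ has a neighbour $u'$ in $T$, its \emph{witness}, with
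\[
\ell(u,\tau)\ge|u-u'|+\ell(u',\tau).
\]
The \emph{value} of the certificate is the maximum of $1$ and all ratios $\ell(u,\tau)/|u-w|$ for which $u$ is active and $R/2\le|u-w|\le3R$.
\end{definition}

The shift by $\pm s(u)$ lets a label travel along a piece without being rounded. This is why the number of admissible labels need not depend on $n$.

\begin{lemma}\label{lem:sound}
If $T$ has a certificate of value $h$, then $\dil(T)\le\bigl((1+\varepsilon)h+\varepsilon\bigr)/(1-10\varepsilon)$.
\end{lemma}
\begin{proof}
Let $\theta=\dil(T)\ge1$. Suppose that $u$ is terminal for $\tau=(w,R)$. We walk from $u$ to a point of the piece of $w$ within distance $\varepsilon R$, and then along the hull. By~\eqref{eq:flat} and $|u-w|\le7R$,
\[
d_T(u,w)\le\theta\varepsilon R+(1+\varepsilon)(|u-w|+\varepsilon R)\le|u-w|+10\varepsilon\theta R .
\]
From an active point with a finite label we follow witnesses. The labels decrease strictly, so we reach a terminal point. Hence $d_T(u,w)\le\ell(u,\tau)+10\varepsilon\theta R$ for every point $u$.

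Now let $u\ne v$ be arbitrary, and choose $R$ with $R\le|u-v|<2R$. There is a target $\tau=(w,R)$ in the piece of $v$ with $|s(v)-s(w)|<\varepsilon R$. Then $R/2\le|u-w|\le3R$, so $\ell(u,\tau)\le h|u-w|\le h(1+\varepsilon)|u-v|$. Therefore
\[
d_T(u,v)\le d_T(u,w)+\varepsilon R\le\bigl((1+\varepsilon)h+10\varepsilon\theta+\varepsilon\bigr)\,|u-v| .
\]
We apply this to a pair that attains $\theta$, and solve for $\theta$.
\end{proof}

\begin{lemma}\label{lem:complete}
A minimum dilation triangulation $T$ of $P$ has a certificate of value at most $(1+\varepsilon)\opt(P)+2\varepsilon$.
\end{lemma}
\begin{proof}
We have $\opt(P)\le2$, since the Delaunay triangulation has dilation less than $1.998$~\cite{Xia}. Fix a target $\tau=(w,R)$. Call $|u-w|$ \emph{derivable} at a terminal point $u$. Call an admissible number $y$ derivable at an active point $u$ if $y\ge|u-u'|+y'$, where $y'$ is derivable at a neighbour $u'$. Label every active point by its least derivable number, or by $\infty$ if there is none. Doing this for all targets gives a certificate.

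Let $u$ be active with $R/2\le|u-w|\le3R$, and take a shortest path from $u$ to $w$ in $T$. Replace the part from $u$ to the last vertex in the piece of $u$ by the hull path within that piece. Keep the next edge, and repeat from its endpoint. The new path consists of at most $k$ \emph{runs} along different pieces, joined by single edges. By~\eqref{eq:flat}, its length is at most $(1+\varepsilon)\opt(P)\,|u-w|\le6.06R$. In particular, none of its vertices is far.

Cut the path at its first terminal vertex, which exists because $w$ is terminal. The label of this vertex is at most the length of the part that we cut off. Now walk backwards to $u$, adding the edge lengths to this label. At the first active vertex that we meet in each run, round the current number $y$ up by less than $\varepsilon R/k$. We do so such that $y+s$ becomes a multiple of $\varepsilon R/k$ if $s$ increases along the run towards $w$, and such that $y-s$ does otherwise. This quantity stays constant on the rest of the run.

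The total rounding is at most $\varepsilon R$, so all numbers stay below $7R$. Hence they are admissible and derivable. We obtain
\[
\ell(u,\tau)\le(1+\varepsilon)\opt(P)\,|u-w|+\varepsilon R\le\bigl((1+\varepsilon)\opt(P)+2\varepsilon\bigr)\,|u-w|.\qedhere
\]
\end{proof}

It remains to find a triangulation and a certificate of minimum value.

\subparagraph{Recursion.}
A \emph{label vector} of a point lists its labels for the targets for which it is active. Its value is the contribution of these labels to the maximum in \Cref{def:cert}. A subproblem consists of indices $i<j$, label vectors $\ell_i,\ell_j$ of $p_i,p_j$, and subsets $U_i,U_j$ of their finite labels. We look for a triangulation of $p_i,\dots,p_j$, including the edge $p_ip_j$, and label vectors of the points strictly between $p_i$ and $p_j$. All finite labels in these vectors, and all labels in $U_i$ and $U_j$, must have witnesses in this triangulation. Let $M(i,j,\ell_i,\ell_j,U_i,U_j)$ be the least possible maximum value of the new vectors, or $\infty$ if there is no solution.

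Let $U_i'$ be the set of labels in $U_i$ for which $p_j$ is not a witness, and define $U_j'$ symmetrically. For $j>i+1$, the edge $p_ip_j$ lies in a triangle $p_ip_gp_j$. The remaining witnesses of $p_i$ must be among $p_i,\dots,p_g$, and those of $p_j$ among $p_g,\dots,p_j$. Each finite label of $p_g$ needs a witness on one of the two sides. Thus $M(i,j,\ell_i,\ell_j,U_i,U_j)$ is the minimum of
\[
\max\bigl\{M(i,g,\ell_i,\ell_g,U_i',U),\ M(g,j,\ell_g,\ell_j,\bar U,U_j'),\ \text{value of }\ell_g\bigr\}
\]
over all $i<g<j$, all label vectors $\ell_g$ of $p_g$, and all partitions of its finite labels into $U$ and $\bar U$.

\subparagraph{Termination.}
For $j=i+1$, we have $M=1$ if $U_i'=U_j'=\emptyset$, and $M=\infty$ otherwise. For the whole polygon, we take $i=1$ and $j=n$, and let $U_1,U_n$ contain all finite labels. We minimise over $\ell_1,\ell_n$ the maximum of $M$ and the values of these two vectors. Backtracking yields the triangulation.

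\subparagraph{Runtime and Space.}
There are $\bigo(k/\varepsilon)$ admissible numbers for each label. By \Cref{obs:few}, a point therefore has $F=2^{\bigo(\varepsilon^{-3/2}\log^2(1/\varepsilon))}$ choices of a label vector and a subset. There are $\bigo(F^2n^2)$ subproblems, each with $\bigo(Fn)$ options. Targets are needed only for the $\bigo(nk\log(1/\varepsilon))$ values of $R$ at which a point can be active, and one scan of the hull finds them for each such value. In total, we use $F^{\bigo(1)}n^3$ time and $F^{\bigo(1)}n^2$ space.

\medskip
By \Cref{lem:sound,lem:complete}, the output has dilation at most $(1+\bigo(\varepsilon))\opt(P)$. Dividing $\varepsilon$ by a constant gives our second main result.

\begin{theorem}[approximation scheme]\label{thm:scheme}
For every convex set $P$ of $n$ points and every $0<\varepsilon\le1/2$, a triangulation of dilation at most $(1+\varepsilon)\opt(P)$ can be computed in $2^{\bigo(\varepsilon^{-3/2}\log^2(1/\varepsilon))}\cdot n^3$ time.
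\end{theorem}

\section{Conclusion and Outlook}

We have shown that minimising the dilation of a triangulation is strongly NP-hard for convex point sets, and that it can be approximated arbitrarily well in cubic time. Both results come from viewing flat convex arcs as one-dimensional. Within an arc, the choice of edges matters only to second order. This is enough to encode a formula, and little enough to be ignored by an approximation. Since every plane graph extends to a triangulation, both results also hold for plane spanners of convex point sets.

Several questions remain:
\begin{itemize}
\item Our frame is built for the threshold $6/5$. For which other fixed thresholds is the decision problem hard on convex point sets?
\item The reduction needs arcs that are much flatter than a circle through the corners. Is the problem polynomial for points on a common circle?
\item Under the Exponential Time Hypothesis, the exponent in \Cref{thm:scheme} has to be polynomial in $1/\varepsilon$. What is its best possible degree? Can the dependence on $n$ be made near-linear?
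\item Comparing path lengths involves sums of square roots. Is the exact decision problem in NP?
\end{itemize}

\end{document}
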